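\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ol}{\overline}

\begin{document}

\title[A congruence for Misiurewicz polynomials]{A congruence for Misiurewicz polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_{c,d}(x)=x^d+c$. The parameters for which $0$ has preperiod $m\geq 2$ and period $n$ are the roots of the Misiurewicz polynomial $G_{d,m,n}$. For prime $d$, Goksel proved that $G_{d,m,n}$ has no more irreducible factors over $\Q$ than the Gleason polynomial $G_{d,0,n}$ has over $\F_d$. We give a short proof that takes place entirely in $\Z[c]$ and $\F_d[c]$. It rests on one congruence: a suitable product of Misiurewicz polynomials is congruent to $d$ modulo $f_{c,d}^N(0)$. The same congruence gives a short proof of Goksel's theorem on the index of the order generated by a Misiurewicz point.
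\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq 2$, and let $f_{c,d}(x)=x^d+c$. The only finite critical point of $f_{c,d}$ is $0$. We regard its iterates $a_i=f_{c,d}^i(0)$ as elements of $\Z[c]$, so that
$$a_0=0,\qquad a_{i+1}=a_i^d+c.$$
For $c_0\in\mathbb{C}$, the map $f_{c_0,d}$ has \textbf{exact type} $\boldsymbol{(m,n)}$ if $a_m(c_0)$ is the first periodic point in the orbit of $0$, and its least period is $n$. The value $m=1$ cannot occur. When $m\geq 2$, one calls $c_0$ a \textbf{Misiurewicz point}. The basic arithmetic problem about these points is the following variant of a question of Milnor \cite{Milnor}.

\begin{question}\label{q}
For which $(d,m,n)$ do the Misiurewicz points of exact type $(m,n)$ form a single Galois orbit over $\Q$?
\end{question}

This is a question about the irreducibility of the polynomials defined next.

\begin{definition}\label{def}
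\cite{HT,G2} For $m,n\geq 1$, put
$$G_{d,0,n}=\prod_{k\mid n}a_k^{\mu(n/k)},\qquad
F_{d,m,n}=\prod_{k\mid n}\left(\frac{a_{m+k}-a_m}{a_{m-1+k}-a_{m-1}}\right)^{\mu(n/k)}.$$
The first of these is the \textbf{Gleason polynomial} of period $n$. For $m\geq 2$, the \textbf{Misiurewicz polynomial} of type $(m,n)$ is
$$G_{d,m,n}=\begin{cases}
F_{d,m,n} & \text{if } n\nmid m-1,\\
F_{d,m,n}/F_{d,1,n} & \text{if } n\mid m-1.
\end{cases}$$
\end{definition}

For $m=0$ and for $m\geq 2$, the function $G_{d,m,n}$ is a monic polynomial in $\Z[c]$, and its roots are the parameters of exact type $(m,n)$ (Theorem 1.1 and Corollary 3.4, \cite{HT}). That these are polynomials is presupposed by the two theorems below, and it is the only fact about them that our proofs take from the literature.

Here is what is known about Question \ref{q}. Goksel \cite{G1} established the irreducibility of $G_{d,m,1}$ for prime $d$, and of $G_{2,m,2}$. Buff, Epstein and Koch \cite{BEK} studied the family $cx^d+1$ with $d$ a power of a prime $p$. They determined the factorization of its Misiurewicz polynomials whenever the corresponding Gleason polynomial is irreducible modulo $p$. Goksel \cite{G2} then obtained the following bound, which applies to every period. The purpose of this note is to give a simpler proof of it.

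\begin{theorem}[Theorem 1.4, \cite{G2}]\label{main}
Let $d$ be a prime, $m\geq 2$ and $n\geq 1$. If the reduction $\ol{G_{d,0,n}}\in\F_d[c]$ has $r$ irreducible factors, then $G_{d,m,n}$ has at most $r$ irreducible factors over $\Q$. In particular, $G_{d,m,n}$ is irreducible over $\Q$ when $r=1$.
\end{theorem}

\begin{corollary}[\cite{G1,BEK,G2}]
For $m\geq 2$, the polynomials $G_{d,m,1}$ with $d$ prime, $G_{2,m,2}$, $G_{2,m,3}$ and $G_{3,m,2}$ are irreducible over $\Q$.
\end{corollary}

\begin{proof}
The reduced Gleason polynomials are $c\in\F_d[c]$, $c+1\in\F_2[c]$, $c^3+c+1\in\F_2[c]$ and $c^2+1\in\F_3[c]$, so $r=1$ in each case.
\end{proof}

We know of two earlier routes to results of this kind. The proof in \cite{G2} works in the ring of integers of $\Q(c_0)$, where $c_0$ is a Misiurewicz point. It starts from the main theorem of \cite{G1}, which says that $a_i(c_0)$ is a unit for $n\nmid i$ and that $(d)$ is an explicit power of $(a_n(c_0))$. It then factors the ideal $(a_n(c_0))$, using rigid divisibility, and finishes with norms and resultants. (Benedetto and Goksel \cite{BG} later reproved and extended the theorem of \cite{G1} by $p$-adic dynamics.) The route of \cite{BEK} is the closer one to ours. It is an Eisenstein argument, whose main input is a case-by-case computation of the resultants of all Misiurewicz polynomials with all Gleason polynomials.

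Our proof is also of Eisenstein type, but it uses no number fields, units, valuations or resultants. Their place is taken by the congruence
\begin{equation}\label{key}
\prod_{k\mid N}G_{d,m,k}\equiv d \pmod{a_N}\qquad\text{whenever } m-1\mid N.
\end{equation}

\begin{example}
Take $d=2$, $m=3$ and $N=2$, so that $a_2=c^2+c$. Then
$$G_{2,3,1}\,G_{2,3,2}=(c^3+2c^2+2c+2)(c^3+c^2-c+1)=a_2^3+2ca_2+2.$$
\end{example}

The ingredients of \eqref{key} have precedents. The product over divisors appears in (Section 3, \cite{BEK}). Extracting the constant $d$ from a geometric sum is a step in the proof of (Theorem 1.4, \cite{G1}), and the same idea underlies the resultant computation in \cite{BEK}. Passing to a common multiple of two indices is the device in a lemma of Poonen recorded in (Section 3.1, \cite{BEK}). What we add is the observation that the period $n$ may be replaced by $N=(m-1)n$. The remainder is then exactly $d$, so there is no cofactor that must be shown to be a unit, and no need to treat the cases $n\mid m-1$ and $n\nmid m-1$ by separate arguments.

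The congruence also gives the second theorem of \cite{G2} in a few lines, without Dedekind's criterion.

\begin{theorem}[Theorem 1.9, \cite{G2}]\label{index}
Suppose that $d$ is prime, $m\geq 2$, $n\geq 1$ and $G_{d,m,n}(c_0)=0$. Then the index of $\Z[c_0]$ in the ring of integers $\mathcal{O}_K$ of $K=\Q(c_0)$ is prime to $d$.
\end{theorem}

We close the introduction with some notation. A bar denotes reduction modulo the prime under discussion. As in \cite{G2}, we put $M_{m,n}=d^{m-1}(d-1)$ if $n\nmid m-1$, and $M_{m,n}=(d^{m-1}-1)(d-1)$ if $n\mid m-1$. Results from other papers are numbered as in their arXiv versions.

\section{Proof of Theorem \ref{main}}

The proof uses two lemmas and the congruence \eqref{key}. By M\"obius inversion, Definition \ref{def} says that for all $m,N\geq 1$,
\begin{equation}\label{mobius}
\prod_{k\mid N}G_{d,0,k}=a_N,\qquad
\prod_{k\mid N}F_{d,m,k}=\frac{a_{m+N}-a_m}{a_{m-1+N}-a_{m-1}}
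=\frac{a_{m-1+N}^d-a_{m-1}^d}{a_{m-1+N}-a_{m-1}}.
\end{equation}
In particular, if $k\mid N$, then both $G_{d,0,k}$ and $a_k$ divide $a_N$ in $\Z[c]$.

The first lemma is known. Part (a) is Gleason's observation, and part (b) is due to Buff, Epstein and Koch \cite{BEK}. We include the proofs.

\begin{lemma}\label{modd}
Let $d$ be a prime. The following hold in $\F_d[c]$.
\begin{itemize}
\item[(a)] $\ol{a_k}$ is square-free for all $k\geq 1$.
\item[(b)] $\ol{G_{d,m,n}}=\ol{G_{d,0,n}}^{\,M_{m,n}}$ for all $m\geq 2$ and $n\geq 1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The derivative of $\ol{a_k}=\ol{a_{k-1}}^{\,d}+c$ is $1$.

(b) We have $\ol{a_{i+1+k}}-\ol{a_{i+1}}=(\ol{a_{i+k}}-\ol{a_i})^d$, so $\ol{a_{i+k}}-\ol{a_i}=\ol{a_k}^{\,d^i}$ by induction on $i\geq 0$. All numerators and denominators in Definition \ref{def} are monic, so we may reduce them modulo $d$. This gives $\ol{F_{d,j,n}}=\ol{G_{d,0,n}}^{\,d^{j}-d^{j-1}}$ for $j\geq 1$. Now take $j=m$ and $j=1$.
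\end{proof}

Next comes the congruence, for which $d$ need not be prime.

\begin{proposition}\label{cong}
Let $d,m\geq 2$, and let $N$ be a positive multiple of $m-1$. Then, in $\Z[c]$,
$$\prod_{k\mid N}G_{d,m,k}\equiv d\pmod{a_N}.$$
\end{proposition}

\begin{proof}
The iterate $f_{c,d}^{m-1}(x)$ is a polynomial in $x^d$ over $\Z[c]$ with constant term $a_{m-1}$. Substituting $x=a_N$ gives $a_{m-1+N}\equiv a_{m-1}\pmod{a_N^2}$. Since $a_{m-1}$ divides $a_N$, it follows that
$$w=\frac{a_{m-1+N}}{a_{m-1}}$$
lies in $\Z[c]$ and satisfies $w\equiv 1\pmod{a_N}$. Every divisor of $m-1$ divides $N$, so \eqref{mobius} yields
\begin{align*}
\prod_{k\mid N}G_{d,m,k}
=\frac{\prod_{k\mid N}F_{d,m,k}}{\prod_{k\mid m-1}F_{d,1,k}}
&=\frac{a_{m-1+N}^d-a_{m-1}^d}{(a_{m-1+N}-a_{m-1})\,a_{m-1}^{d-1}}\\
&=1+w+\dots+w^{d-1}\equiv d\pmod{a_N}.\qedhere
\end{align*}
\end{proof}

The second lemma is a form of the classical argument of Sch\"onemann and Eisenstein. For $a=c$, it says that two integers with product $p$ are not both divisible by $p$.

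\begin{lemma}\label{eis}
Let $p$ be a prime, and let $a\in\Z[c]$ be monic with $\ol a\in\F_p[c]$ square-free. If $A,B\in\Z[c]$ satisfy $AB\equiv p\pmod a$, then no irreducible $g\in\F_p[c]$ divides all three of $\ol a$, $\ol A$ and $\ol B$.
\end{lemma}

\begin{proof}
Suppose that $g$ does, and choose $h\in\Z[c]$ with $\ol a=g\ol h$. Then $\ol a$ divides $\ol{hA}$ and $\ol{hB}$, so $hA\equiv pU$ and $hB\equiv pV\pmod a$ for some $U,V\in\Z[c]$. Multiplying these, we get
$$ph^2\equiv p^2UV\pmod a.$$
As $a$ is monic, $\Z[c]/(a)$ is torsion-free, and so $h^2\equiv pUV\pmod a$. Thus $\ol a\mid\ol h^{\,2}$. Hence $g\mid\ol h$ and $g^2\mid\ol a$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $N=(m-1)n$. By Gauss's lemma, $G_{d,m,n}=H_1\cdots H_l$ with each $H_i\in\Z[c]$ monic and irreducible over $\Q$. For each $i$, choose a monic irreducible factor $g_i\in\F_d[c]$ of $\ol{H_i}$. By Lemma \ref{modd}(b), $g_i$ divides $\ol{G_{d,0,n}}$, and hence also $\ol{a_N}$.

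Suppose that $g_i=g_j$ with $i\neq j$. Write $\prod_{k\mid N}G_{d,m,k}=AB$ with $A=H_i$, so that $H_j$ divides $B$. Then $g_i$ divides $\ol{a_N}$, $\ol A$ and $\ol B$. But $AB\equiv d\pmod{a_N}$ by Proposition \ref{cong}, and $\ol{a_N}$ is square-free by Lemma \ref{modd}(a). This contradicts Lemma \ref{eis}. So $g_1,\dots,g_l$ are distinct irreducible factors of $\ol{G_{d,0,n}}$, and $l\leq r$.
\end{proof}

\begin{remark}
Since the $g_i$ were chosen arbitrarily, the $\ol{H_i}$ are pairwise coprime. By Lemma \ref{modd}(b), each $\ol{H_i}$ is therefore the $M_{m,n}$th power of a divisor of $\ol{G_{d,0,n}}$. This is the finer statement that the proof in \cite{G2} provides, and that is used in (Example 1.8, \cite{G2}).
\end{remark}

\begin{remark}
The argument also applies when $d=p^e$ is a prime power. For a $d$th root of unity $\zeta\neq 1$, let $G^\zeta_{d,m,n}$ be the product $\prod_{k\mid n}(a_{m-1+k}-\zeta a_{m-1})^{\mu(n/k)}$, divided by $G_{d,0,n}$ if $n\mid m-1$. This is a monic polynomial in $\Z[\zeta][c]$ (Theorem 2.1, \cite{BG}). Replace $\Z$ by the integrally closed domain $\Z[\zeta]$, and reduce modulo $1-\zeta$, with residue field $\F_p$. The proof of Lemma \ref{modd} shows that $\ol{a_k}$ is square-free and that $G^\zeta_{d,m,n}$ reduces to a power of $\ol{G_{d,0,n}}$. The computation in Proposition \ref{cong} becomes
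$$\prod_{k\mid N}G^\zeta_{d,m,k}=w-\zeta\equiv 1-\zeta\pmod{a_N},$$
and Lemma \ref{eis} holds, with the same proof, for $1-\zeta$ in place of $p$. Hence $G^\zeta_{d,m,n}$ has no more irreducible factors over $\Q(\zeta)$ than $\ol{G_{d,0,n}}$ has over $\F_p$. The case $n=1$ was proved in \cite{BG}.
\end{remark}

\section{Proof of Theorem \ref{index}}

Here we need only Lemma \ref{modd} and Proposition \ref{cong}, evaluated at $c_0$.

\begin{proof}[Proof of Theorem \ref{index}]
Put $R=\Z[c_0]$, $N=(m-1)n$, $M=M_{m,n}$ and $\pi=a_N(c_0)$. Proposition \ref{cong} gives $d\in\pi R$. Hence $\pi\neq 0$, and $R/\pi R$ is a quotient of $\F_d[c]/(\ol{a_N})$. The latter ring is a finite product of fields by Lemma \ref{modd}(a), so $R/\pi R$ has no nonzero nilpotents. By Lemma \ref{modd}(b), $\ol{G_{d,m,n}}$ divides $\ol{a_N}^{\,M}$, so we also have $\pi^M\in dR$.

Suppose that $d$ divides $[\mathcal{O}_K:R]$. Then there is $x\in\mathcal{O}_K\setminus R$ with $dx\in R$, and therefore $\pi^Mx\in R$. Replacing $x$ by the last of $x,\pi x,\dots,\pi^Mx$ that lies outside $R$, we may assume that $\pi x\in R$. Take an equation $x^s+b_1x^{s-1}+\dots+b_s=0$ with all $b_i\in\Z$. Multiplying it by $\pi^s$ gives
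$$(\pi x)^s=-\pi\left(b_1(\pi x)^{s-1}+b_2\pi(\pi x)^{s-2}+\dots+b_s\pi^{s-1}\right)\in\pi R.$$
Since $R/\pi R$ has no nonzero nilpotents, $\pi x\in\pi R$. Thus $x\in R$, a contradiction.
\end{proof}

\end{document}
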